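\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ux}{\underline{x}}
\newcommand{\wlambda}{\widetilde{\lambda}}
\newcommand{\wmu}{\widetilde{\mu}}
\newcommand{\wnu}{\widetilde{\nu}}
\newcommand{\wrho}{\widetilde{\rho}}
\newcommand{\blambda}{\bar{\lambda}}
\newcommand{\bmu}{\bar{\mu}}
\newcommand{\bnu}{\bar{\nu}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\wt}{wt}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Etingof-Kirillov intertwiners and the Gelfand-Tsetlin formulas]{Diagonal matrix elements of Etingof-Kirillov intertwiners from the Gelfand-Tsetlin formulas}
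\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sun expressed the diagonal matrix elements of the Etingof-Kirillov intertwiners of $U_q(\gl_n)$ as Macdonald operators applied to a product kernel, and deduced Macdonald's branching rule. We give short proofs of both results which use neither double affine Hecke algebras nor Clebsch-Gordan coefficients. The main point is that the lowest weight component of the intertwiner is, up to a Cartan factor, a shift of Gelfand-Tsetlin patterns.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Etingof and Kirillov showed in \cite{EK} that the Macdonald polynomials at $t = q^k$ are ratios of traces of intertwiners of $U_q(\gl_n)$. Written in the Gelfand-Tsetlin basis, such a trace is a sum over patterns, but its terms do not factor and its index set differs from that of Macdonald's tableau formula. The main theorem of Sun's paper \cite{Sun} identifies these terms: they arise by applying $k - 1$ Macdonald operators to a product kernel. His proof specializes a multiple sum for Clebsch-Gordan coefficients from \cite{AS} and recognizes the result using a homomorphism between spherical double affine Hecke algebras, built from the Dunkl-Kasatani conjecture. Macdonald's branching rule is then a consequence.

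In this paper we prove both of Sun's results by taking a different trace of the same intertwiner. In place of its zero weight component we use its lowest weight component, which essentially shifts patterns, and we compose it with a monomial in the Chevalley generators. The terms of the new trace are products, and they can be read off from the Gelfand-Tsetlin formulas.

The rest of the introduction fixes conventions, states the theorems, and describes what we take from earlier work.

\subsection{Macdonald polynomials and operators}

Fix $n \geq 2$ and $k \geq 1$, and set $N = n - 1$ and $m = k - 1$. Let $q^{1/2}$ be an indeterminate, and write
\[
[a] = \frac{q^a - q^{-a}}{q - q^{-1}}, \qquad [a]_p = [a][a-1] \cdots [a - p + 1], \qquad [p]! = [p]_p.
\]
A \emph{signature} is a weakly decreasing sequence of integers. For $\mu \in \ZZ^r$ and $\lambda \in \ZZ^{r+1}$, we write $\mu \prec \lambda$ if $\lambda_i \geq \mu_i \geq \lambda_{i+1}$ for all $i$. Let $|\lambda| = \sum_i \lambda_i$, let $\one = (1, \ldots, 1)$, and let $\one_I$ be the indicator vector of a set $I$. With $\wrho = (0, -1, -2, \ldots)$, put
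\[
\wlambda = \lambda + m \wrho, \qquad \blambda = \lambda + k \wrho.
\]

For a signature $\lambda$, let $P_\lambda(x) = P_\lambda(x; q^2, q^{2k})$ be the Macdonald polynomial of \cite[Chapter VI]{Mac} in as many variables as $\lambda$ has entries, extended to negative parts by $P_{\lambda + \one} = P_\lambda \prod_i x_i$. The $P_\lambda$ form a basis of the symmetric Laurent polynomials, and $x^\lambda$ has coefficient $1$ in $P_\lambda$. On functions of $\nu = (\nu_1, \ldots, \nu_N)$ we define
\begin{equation} \label{eq:D}
(D(u) g)(\nu) = \sum_{I \subset \{1, \ldots, N\}} (-u)^{N - |I|} a_I(\nu)\, g(\nu - \one_I), \qquad a_I(\nu) = \prod_{i \in I,\, j \notin I} \frac{[\bnu_i - \bnu_j + m]}{[\bnu_i - \bnu_j]}.
\end{equation}
This is the generating function of the Macdonald operators in the variables $q^{2\bnu_j}$ with parameters $(q^{-2}, q^{2m})$. It is denoted $D_{n-1, q^{2\bnu}}(u; q^{-2}, q^{2(k-1)})$ in \cite{Sun}.

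\subsection{Traces of $U_q(\gl_n)$-intertwiners}

Let $e_i$, $f_i$, and $q^{\pm h_i/2}$ be the usual generators of $U_q(\gl_n)$, and put $H_i = h_i - h_{i+1}$. As in \cite{EK, Sun}, the generators $e_i$ and $f_i$ act on tensor products by
\begin{equation} \label{eq:coproduct}
e_i \otimes q^{-H_i/2} + q^{H_i/2} \otimes e_i \qquad \text{and} \qquad f_i \otimes q^{-H_i/2} + q^{H_i/2} \otimes f_i.
\end{equation}
Let $L_\kappa$ be the irreducible module whose highest weight is the signature $\kappa$, and let $W = \Sym^{nm}(\CC^n) \otimes \det^{-m}$. The weights of the irreducible module $W$ are the $a \in \ZZ^n$ with $|a| = 0$ and all $a_i \geq -m$, each with multiplicity one. Fix a nonzero vector $w_0 \in W$ of weight zero. The operator $x^h$ acts by $x^\beta$ on vectors of weight $\beta$.

\begin{theorem}[{\cite[Section 4: Lemma 1, Theorem 1, and Main Lemma]{EK}}] \label{thm:ek}
The space of intertwiners $L_\kappa \to L_\kappa \otimes W$ is zero unless $\kappa = \wlambda$ for a signature $\lambda$. In that case it is spanned by a unique $\Phi_\lambda$ which sends a highest weight vector $v$ to $v \otimes w_0$ plus terms of lower weight in the first factor. If $\Tr(\Phi_\lambda x^h) = T^n_\lambda(x)\, w_0$, then
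\[
T^n_\lambda(x) = T^n_0(x) P_\lambda(x), \qquad T^n_0(x) = x^{m\wrho} \prod_{s = 1}^m \prod_{i < j} (1 - q^{2s} x_j/x_i).
\]
\end{theorem}

\begin{remark}
In \cite{EK, Sun} the highest weight is $\lambda + m\rho$, and the entries of $\lambda$ may have a common non-integral part. Twisting by a power of $\det$ reduces this to our setting and does not change $\Phi_\lambda$ as a linear map.
\end{remark}

\subsection{The Gelfand-Tsetlin formulas}

The Gelfand-Tsetlin basis $\{v_\sigma\}$ of $L_\kappa$ is indexed by \emph{patterns} $\sigma = (\sigma^1 \prec \cdots \prec \sigma^n = \kappa)$. The $r$th entry of the weight of $v_\sigma$ is $|\sigma^r| - |\sigma^{r-1}|$, and the vectors with a given row $\sigma^N$ span a $U_q(\gl_N)$-submodule isomorphic to $L_{\sigma^N}$. Let $\{\xi_\sigma\}$ be the dual basis, on which operators act from the right, and put $\xi_\sigma = 0$ for arrays $\sigma$ which are not patterns. Write $l^r_i = \sigma^r_i - i + 1$, and let $\sigma \pm \delta^r_j$ be the array with $\sigma^r_j$ changed by $\pm 1$.

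\begin{prop}[{\cite[Theorem 2.11]{UST}, see also \cite[Section 3]{FRZ}}]
The basis can be normalized so that
\begin{equation} \label{eq:gt}
\xi_\sigma f_r = -\sum_{j = 1}^r \frac{\prod_{i = 1}^{r+1} [l^{r+1}_i - l^r_j]}{\prod_{i \neq j} [l^r_i - l^r_j]}\, \xi_{\sigma + \delta^r_j}, \qquad
\xi_\sigma e_r = \sum_{j = 1}^r \frac{\prod_{i = 1}^{r-1} [l^{r-1}_i - l^r_j]}{\prod_{i \neq j} [l^r_i - l^r_j]}\, \xi_{\sigma - \delta^r_j}.
\end{equation}
\end{prop}

These are the usual formulas, transposed by the anti-automorphism which exchanges $e_r$ and $f_r$ and fixes each $q^{h_i/2}$. Diagonal matrix elements do not depend on the normalization.

\subsection{Statement of results}

For $\mu \in \ZZ^r$ and $\lambda \in \ZZ^{r+1}$, define
\begin{gather*}
K(\mu, \lambda) = \prod_{i \leq j} [\blambda_i - \bmu_j + m]_m \prod_{i < j} [\bmu_i - \blambda_j - 1]_m, \\
\Delta_1(\mu) = \prod_{i \leq j} [\bmu_i - \bmu_j + m]_m, \qquad \Delta_2(\lambda) = \prod_{i < j} [\blambda_i - \blambda_j - 1]_m.
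\end{gather*}
Let $\lambda$ be a signature of length $n$, and let $\mu \in \ZZ^N$ satisfy $\wmu \prec \wlambda$, that is, $\lambda_i \geq \mu_i \geq \lambda_{i+1} - m$. Let $c(\mu, \lambda)$ be the coefficient of $v_\sigma \otimes w_0$ in $\Phi_\lambda v_\sigma$, where $\sigma^r_i = \wmu_i$ for $i \leq r \leq N$. Our goal is the following result, which is \cite[Theorem 4.4]{Sun}.

{\renewcommand{\thetheorem}{\ref{thm:main}}
\begin{theorem}
For all such $\lambda$ and $\mu$, with the operators acting on the first argument of $K$, we have
\[
c(\mu, \lambda) = \frac{\big(D(q^2) D(q^4) \cdots D(q^{2m}) K\big)(\mu + m\one, \lambda)}{\Delta_1(\mu) \Delta_2(\lambda)}.
\]
\end{theorem}
\addtocounter{theorem}{-1}}

\begin{remark}
Our $\Delta_1$ includes the factors with $i = j$, in agreement with the statement in the introduction of \cite{Sun}. The abbreviation $\Delta_1^{k-1}$ in Section 4 of that paper leaves out this constant $[m]!^N$.
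\end{remark}

On the way we prove the branching rule, which is \cite[Theorem 5.1]{Sun}.

{\renewcommand{\thetheorem}{\ref{thm:branch}}
\begin{theorem}
For every signature $\lambda$ of length $n$, we have
\[
P_\lambda(x_1, \ldots, x_n) = \sum_{\mu \prec \lambda} \psi_{\lambda/\mu}\, P_\mu(x_1, \ldots, x_{n-1})\, x_n^{|\lambda| - |\mu|}, \qquad \psi_{\lambda/\mu} = \frac{K(\mu, \lambda)}{\Delta_1(\mu) \Delta_2(\lambda)}.
\]
\end{theorem}
\addtocounter{theorem}{-1}}

\begin{remark}
As noted in \cite{Sun}, this is the specialization of Macdonald's rule \cite[VI.7.13$'$]{Mac}, and its validity for all $k$ implies the rule for general $(q, t)$ by rationality.
\end{remark}

\subsection{Connections to earlier work}

We quote three results: Theorem \ref{thm:ek}, the formulas \eqref{eq:gt}, and the Pieri rule for elementary symmetric polynomials. The Pieri rule is not needed for Theorem \ref{thm:branch}. Sun uses Theorem \ref{thm:ek} and the Pieri rule to pass from Theorem \ref{thm:main} to Theorem \ref{thm:branch}, whereas we prove the two theorems in the opposite order. Several of our steps have precedents.

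\begin{itemize}
\item Venkateswaran \cite{Ven} assumed Macdonald's branching rule and derived from it a summation formula for $c(\mu, \lambda)$ by restricting traces to $U_q(\gl_{n-1})$. Section \ref{sec:diag} follows her scheme. It also uses two observations from \cite{Sun}: the Pieri operator is adjoint to $D(u)$, and $K$ vanishes just outside the interlacing region. The new part of our argument is Sections \ref{sec:shift} and \ref{sec:branch}, which obtain the kernel $K$ from the intertwiner itself. We therefore do not need the Cauchy identity or the duality $\omega_{q,t}$ on which Macdonald's proof of the branching rule rests.

\item Lemma \ref{lem:cyclic} is the standard computation of a radial part. For powers of one generator, it appears in the proof of the Main Lemma of \cite{EK}.

\item Negu\c{t} \cite{Neg1, Neg2} relates intertwiners of Verma modules to Ext operators on Laumon spaces, whose diagonal entries in the fixed point basis are products. The operator $S\mathsf{f}$ below plays a comparable role, with no geometry involved. Gerasimov, Kharchev, and Lebedev \cite{GKL} used the Gelfand-Tsetlin formulas to obtain recursions for Toda wave functions and for Sutherland wave functions at a special coupling.
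\end{itemize}

\subsection{Method and organization}

For an array $\sigma$, let $\sigma - m$ be the result of subtracting $m$ from every entry below the top row. Define operators $S$ and $\mathsf{f}$ on $L_{\wlambda}$ by
\[
\xi_\sigma S = \xi_{\sigma - m} \ \text{ for each pattern $\sigma$}, \qquad \mathsf{f} = f_N^{(Nm)} \cdots f_2^{(2m)} f_1^{(m)}, \qquad f_r^{(p)} = f_r^p/[p]!,
\]
and set $G_\lambda(x) = \Tr(S \mathsf{f} x^h)$. We compute $G_\lambda$ in two ways. Since $S$ is essentially a component of $\Phi_\lambda$, cyclicity of the trace shows that $G_\lambda/G_0$ is proportional to $P_\lambda$. On the other hand, $\mathsf{f}$ must undo the shift $S$ one row at a time, and each row contributes one branching coefficient.

Section \ref{sec:pieri} puts the Pieri rule in the form we need. Sections \ref{sec:shift} and \ref{sec:branch} contain the two computations of $G_\lambda$, and Section \ref{sec:diag} proves the main theorem. Two short inductions are postponed to Section \ref{sec:post}.

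\section{Macdonald operators and the Pieri rule} \label{sec:pieri}

In this section, signatures have length $N$ and $\ux = (x_1, \ldots, x_N)$.

\begin{prop}[{Pieri rule, \cite[VI.6.7$'$ and VI.6.24(iv)]{Mac}}]
For a signature $\kappa$, we have
\[
P_\kappa(\ux) \prod_{i = 1}^N (x_i - u) = \sum_{\nu = \kappa + \one_I} (-u)^{N - |I|} P_\nu(\ux) \prod_{\substack{i < j \\ i \notin I,\, j \in I}} \frac{[\bnu_i - \bnu_j - m][\bnu_i - \bnu_j + m + 1]}{[\bnu_i - \bnu_j][\bnu_i - \bnu_j + 1]},
\]
where the sum is over those $I$ for which $\nu$ is a signature.
\end{prop}

Put $p_\nu = P_\nu(\ux)/\Delta_1(\nu)$. A pair $i < j$ with $d = \bnu_i - \bnu_j$ contributes to $\Delta_1(\nu)/\Delta_1(\kappa)$ the factor $[d + m]/[d]$ if only $i$ lies in $I$, the factor $[d + 1]/[d + m + 1]$ if only $j$ lies in $I$, and $1$ otherwise. The rule therefore reads
\begin{equation} \label{eq:pieri}
p_\kappa \prod_{i = 1}^N (x_i - u) = \sum_{\nu = \kappa + \one_I} (-u)^{N - |I|} a_I(\nu)\, p_\nu,
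\end{equation}
with $a_I$ as in \eqref{eq:D}. We also note that
\begin{equation} \label{eq:wall}
\text{the numerator of $a_I(\nu)$ vanishes if $\nu_{i+1} = \nu_i + 1$, $i \notin I$, and $i + 1 \in I$.}
\end{equation}

\begin{lemma} \label{lem:adjoint}
Let $g$ be a function on $\ZZ^N$ supported on finitely many signatures. For a signature $\mu$, the coefficient of $p_\mu$ in $\prod_{s = 1}^m \prod_{i = 1}^N (x_i - q^{2s}) \sum_\nu g(\nu) p_\nu$ is $\big(D(q^2) \cdots D(q^{2m}) g\big)(\mu)$.
\end{lemma}
\begin{proof}
By \eqref{eq:D}, the second quantity is the sum of
\[
g(\nu^m) \prod_{s = 1}^m (-q^{2s})^{N - |I_s|} a_{I_s}(\nu^{s-1})
\]
over all chains $\nu^0 = \mu$, $\nu^s = \nu^{s-1} - \one_{I_s}$. No denominator vanishes, since the gaps $\bmu_i - \bmu_{i+1}$ exceed $m$ and each step lowers a gap by at most one. By \eqref{eq:pieri}, the first quantity is the same sum over chains of signatures. Any other chain with $g(\nu^m) \neq 0$ has a step from a non-signature to a signature, so it contributes zero by \eqref{eq:wall}.
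\end{proof}

\section{Replacing the intertwiner by a shift} \label{sec:shift}

Write $L = L_{\wlambda}$ and $F_i = f_i q^{-H_i/2}$.

\subsection{Traces with an inserted word}

\begin{lemma} \label{lem:cyclic}
For each word $u$ in $F_1, \ldots, F_N$, there is a $W$-valued rational function $R_u(x)$, independent of $\lambda$, such that $\Tr(\Phi_\lambda u x^h) = T^n_\lambda(x) R_u(x)$.
\end{lemma}
\begin{proof}
The vector $\tau(u) = \Tr(\Phi_\lambda u x^h)$ has the same weight $\wt u$ as $u$. By \eqref{eq:coproduct}, $F_i$ acts on $L \otimes W$ by $F_i \otimes q^{-H_i} + 1 \otimes F_i$. Since $x^h F_i = (x_{i+1}/x_i) F_i x^h$, cyclicity of the trace gives
\[
\tau(F_i u) = \frac{x_{i+1}}{x_i}\, q^{-H_i} \tau(u F_i) + F_i \tau(u).
\]
Use this to move each letter of a nonempty word $u$ in turn from the front to the back. We return to $u$, and so $(1 - q^b x^{\wt u}) \tau(u)$ is a combination of vectors $F_i \tau(u')$ with $u'$ shorter than $u$. The integer $b$ and the coefficients depend only on $u$. As $\wt u \neq 0$ and $\tau(1) = T^n_\lambda w_0$, the claim follows by induction on length.
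\end{proof}

\subsection{The lowest weight component}

The lowest weight of $W$ is $\omega = (-m, \ldots, -m, Nm)$. Let $\eta$ be a nonzero functional on $W$ which vanishes on the other weight spaces, and let $A = (1 \otimes \eta) \Phi_\lambda$. This operator on $L$ has weight $-\omega$. It is nonzero, because $\Phi_\lambda$ corresponds to a nonzero module map $L^* \otimes L \to W$, which is onto since $W$ is irreducible.

\begin{lemma} \label{lem:shift}
The operator $B = A q^{nm h_n/2}$ is a nonzero multiple of $S$.
\end{lemma}
\begin{proof}
The list of weights of $W$ shows that $\eta e_i = 0$ for all $i$ and $\eta f_i = 0$ for $i < N$. Moreover, $\omega(H_i) = 0$ for $i < N$ and $\omega(H_N) = -nm$. By \eqref{eq:coproduct}, $A$ commutes with $e_i$ and $f_i$ for $i < N$, and $A e_N = q^{nm/2} e_N A$. Thus $B$ commutes with every $e_i$ and with $f_1, \ldots, f_{N-1}$.

The shift $S$ also commutes with every $e_r$. Indeed, the coefficients of $\xi_\sigma e_r$ in \eqref{eq:gt} involve only differences of entries below the top row, and if $\sigma$ and $\sigma - m - \delta^r_j$ are patterns, then so are $\sigma - m$ and $\sigma - \delta^r_j$.

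Let $\sigma_0$ be the pattern of the highest weight vector. The covector $\xi_{\sigma_0} B$ vanishes on $f_i L$ for $i < N$, so it is a combination of the $\xi_\sigma$ for which $v_\sigma$ is a $U_q(\gl_N)$-highest weight vector. These $v_\sigma$ have distinct weights, and $\xi_{\sigma_0} B$ is supported in the weight $\wlambda + \omega$ of $v_{\sigma_0 - m}$. Hence $\xi_{\sigma_0} (B - \beta S) = 0$ for some scalar $\beta$. The image of $B - \beta S$ is stable under all $e_i$ and does not contain $v_{\sigma_0}$, so it is zero. Finally, $\beta \neq 0$ because $A \neq 0$.
\end{proof}

\begin{prop} \label{prop:universal}
We have $G_\lambda(x) = \gamma_\lambda R(x) T^n_\lambda(x)$ for a nonzero scalar $\gamma_\lambda$ and a rational function $R$ independent of $\lambda$.
\end{prop}
\begin{proof}
Take $u = F_N^{Nm} \cdots F_2^{2m} F_1^m$. The sum $\sum_r r H_r = h_1 + \cdots + h_n - n h_n$ differs from $-n h_n$ by a scalar on $L$. Moving the Cartan factors to the left, we see that $u$ acts on $L$ as a nonzero multiple of $q^{nm h_n/2} \mathsf{f}$. By Lemma \ref{lem:shift}, $Au$ is a nonzero multiple of $S\mathsf{f}$. Now apply $\eta$ to the identity of Lemma \ref{lem:cyclic}.
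\end{proof}

\begin{remark}
The word $\mathsf{f}$ was suggested by the semi-invariant $\det(v, gv, \ldots, g^{n-1}v)$, familiar from \cite{GG}. For a bidiagonal matrix $g$ with superdiagonal entries $b_1, \ldots, b_N$ and the last coordinate vector $v$, it equals $\pm b_1 b_2^2 \cdots b_N^N$.
\end{remark}

\section{Deriving the branching rule} \label{sec:branch}

We now compute $G_\lambda$ in the Gelfand-Tsetlin basis. We need one matrix element of a divided power, which we obtain from \eqref{eq:gt} in Section \ref{sec:power}.

\begin{lemma} \label{lem:power}
Let $\sigma$ be a pattern with $\sigma^r = \wmu$ and $\sigma^{r+1} = \wnu$, where $\mu \prec \nu$. Suppose that subtracting $m\one$ from row $r$ gives a pattern $\sigma'$. Then
\[
\xi_{\sigma'} f_r^{(rm)} v_\sigma = \frac{K(\mu, \nu)}{\Delta_1(\mu) \Delta_2(\mu)}.
\]
\end{lemma}

\begin{theorem} \label{thm:branch}
With $\psi_{\lambda/\mu} = K(\mu, \lambda)/(\Delta_1(\mu) \Delta_2(\lambda))$, we have
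\[
P_\lambda(x) = \frac{\Tr(S \mathsf{f} x^h)}{\Delta_2(\lambda)\, x^{m\wrho}} = \sum_{\mu \prec \lambda} \psi_{\lambda/\mu}\, P_\mu(\ux)\, x_n^{|\lambda| - |\mu|}.
\]
\end{theorem}
\begin{proof}
Fix a pattern $\sigma$ and write $\sigma^r = \wmu^r$ with $\mu^r \in \ZZ^r$. Its diagonal matrix element is
\[
\xi_\sigma S \mathsf{f} v_\sigma = \xi_{\sigma - m} f_N^{(Nm)} \cdots f_1^{(m)} v_\sigma.
\]
Since $f_r$ changes only row $r$, the factors must restore the rows $N, N - 1, \ldots, 1$ of $\sigma$ in this order. The arrays met along the way are patterns exactly when $\sigma^r - m\one \prec \sigma^{r+1}$ for all $r$. Given that $\sigma^r \prec \sigma^{r+1}$, this condition is equivalent to $\mu^r \prec \mu^{r+1}$. When it holds, Lemma \ref{lem:power} and $\Delta_2(\mu^1) = 1$ show that the matrix element is
\[
\prod_{r = 1}^N \frac{K(\mu^r, \mu^{r+1})}{\Delta_1(\mu^r) \Delta_2(\mu^r)} = \Delta_2(\lambda) \prod_{r = 1}^N \psi_{\mu^{r+1}/\mu^r}.
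\]
Summing over $\sigma$ gives
\begin{equation} \label{eq:tableau}
\frac{G_\lambda(x)}{\Delta_2(\lambda)\, x^{m\wrho}} = \sum_{\mu^1 \prec \cdots \prec \mu^n = \lambda}\ \prod_{r = 1}^N \psi_{\mu^{r+1}/\mu^r} \prod_{r = 1}^n x_r^{|\mu^r| - |\mu^{r-1}|}.
\end{equation}
The monomial $x^\lambda$ comes only from $\mu^r = (\lambda_1, \ldots, \lambda_r)$. For these rows $K(\mu^r, \mu^{r+1}) = \Delta_1(\mu^r) \Delta_2(\mu^{r+1})$, so its coefficient is $1$. For $\lambda = 0$ there is no other term, and $G_0 = \Delta_2(0) x^{m\wrho}$.

By Proposition \ref{prop:universal} and Theorem \ref{thm:ek}, we have $G_\lambda/G_0 = (\gamma_\lambda/\gamma_0) P_\lambda$. Thus \eqref{eq:tableau} is a scalar multiple of $P_\lambda$, and the coefficient of $x^\lambda$ shows that the scalar is $1$. Grouping the terms by $\mu^N$ and using the same formula in $N$ variables gives the branching rule.
\end{proof}

\section{Evaluating the diagonal matrix elements} \label{sec:diag}

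\begin{lemma} \label{lem:restrict}
We have $c(\mu, \lambda) = 0$ unless $\mu$ is a signature, and
\[
T^n_\lambda(\ux, 1) = \sum_{\mu} c(\mu, \lambda)\, T^N_\mu(\ux),
\]
where the sum is over signatures $\mu$ with $\wmu \prec \wlambda$.
\end{lemma}
\begin{proof}
The subspace $W' \subset W$ on which $h_n = 0$ contains $w_0$ and is the $U_q(\gl_N)$-module $\Sym^{Nm}(\CC^N) \otimes \det^{-m}$. Restrict $\Phi_\lambda$ to a summand $L_{\wmu}$ of $L_{\wlambda}$ and project onto $L_{\wmu} \otimes W'$. The result is a $U_q(\gl_N)$-intertwiner whose diagonal matrix element on the highest weight vector is $c(\mu, \lambda)$. By Theorem \ref{thm:ek} in rank $N$, it is $c(\mu, \lambda) \Phi_\mu$ if $\mu$ is a signature and zero otherwise. Taking traces gives the claim.
\end{proof}

\begin{theorem} \label{thm:main}
If $\lambda$ is a signature and $\wmu \prec \wlambda$, then
\[
c(\mu, \lambda) = \frac{\big(D(q^2) D(q^4) \cdots D(q^{2m}) K\big)(\mu + m\one, \lambda)}{\Delta_1(\mu) \Delta_2(\lambda)}.
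\]
\end{theorem}
\begin{proof}
If $\mu$ is not a signature, then the left side vanishes by Lemma \ref{lem:restrict}, and we check in Section \ref{sec:nondominant} that the right side vanishes too. Assume now that $\mu$ is a signature.

Divide the identity of Lemma \ref{lem:restrict} by $T^N_0(\ux)$ and multiply it by $(x_1 \cdots x_N)^m$. By Theorem \ref{thm:ek}, we obtain
\[
\sum_\mu c(\mu, \lambda)\, P_{\mu + m\one}(\ux) = P_\lambda(\ux, 1) \prod_{s = 1}^m \prod_{i = 1}^N (x_i - q^{2s}).
\]
Let $g(\nu) = K(\nu, \lambda)$ for $\nu \prec \lambda$ and $g(\nu) = 0$ otherwise. Theorem \ref{thm:branch} says that $\Delta_2(\lambda) P_\lambda(\ux, 1) = \sum_\nu g(\nu) p_\nu$. Comparing coefficients of $p_{\mu + m\one}$ by Lemma \ref{lem:adjoint}, and using $\Delta_1(\mu + m\one) = \Delta_1(\mu)$, we find that
\[
\Delta_1(\mu) \Delta_2(\lambda)\, c(\mu, \lambda) = \big(D(q^2) \cdots D(q^{2m}) g\big)(\mu + m\one).
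\]
The right side involves $g(\nu)$ only for $\mu_i \leq \nu_i \leq \mu_i + m$, and hence only for $\lambda_{i+1} - m \leq \nu_i \leq \lambda_i + m$. The factors $[\lambda_i - \nu_i + m]_m$ and $[\nu_i - \lambda_{i+1} + m]_m$ of the kernel show that
\begin{equation} \label{eq:vanish}
K(\nu, \lambda) = 0 \quad \text{if} \quad \lambda_i < \nu_i \leq \lambda_i + m \quad \text{or} \quad \lambda_{i+1} - m \leq \nu_i < \lambda_{i+1} \quad \text{for some $i$}.
\end{equation}
So $g(\nu) = K(\nu, \lambda)$ at all of these points, which completes the proof.
\end{proof}

\section{Two postponed inductions} \label{sec:post}

\subsection{Proof of Lemma \ref{lem:power}} \label{sec:power}

The rows $l^r$ and $l^{r+1}$ of $\sigma'$ are $y = \bmu - m\one$ and $z = \bnu$. For $a \in \{0, \ldots, m\}^r$, adding $a$ to row $r$ of $\sigma'$ gives a pattern, since interlacing confines each entry of this row to an interval. Let $C_a$ be the coefficient of the corresponding covector in $\xi_{\sigma'} f_r^{|a|}$, and put $w = y + a$. We claim that
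\begin{equation} \label{eq:Ca}
C_a = (-1)^{|a|}\, [|a|]! \prod_{i < j} \frac{[w_i - w_j]}{[y_i - y_j]} \prod_{j = 1}^r \frac{\prod_{i = 1}^{r+1} [z_i - y_j]_{a_j}}{[a_j]! \prod_{i \neq j} [y_i - y_j - 1]_{a_j}}.
\end{equation}
No denominator here or below vanishes, as $y_i - y_j > m$ for $i < j$. The claim is clear for $a = 0$. For $a \neq 0$, \eqref{eq:gt} gives
\[
C_a = \sum_{j:\, a_j > 0} -\frac{\prod_i [z_i - w_j + 1]}{\prod_{i \neq j} [w_i - w_j + 1]}\, C_{a - \one_{\{j\}}}.
\]
By induction, the $j$th term is the right side of \eqref{eq:Ca} multiplied by
\[
\frac{[a_j]}{[|a|]} \prod_{i \neq j} \frac{[w_j - y_i]}{[w_j - w_i]}.
\]
These multipliers vanish when $a_j = 0$, and their sum is $1$ by the classical identity
\[
\sum_{j = 1}^r \frac{\prod_i [w_j - y_i]}{\prod_{i \neq j} [w_j - w_i]} = [\,|w| - |y|\,],
\]
which is the residue theorem for $X^{-1} \prod_i (X - q^{2y_i})/(X - q^{2w_i})$. This proves \eqref{eq:Ca}.

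For $a = m\one$, we obtain
\[
\frac{C_{m\one}}{[rm]!} = (-1)^{rm} \frac{\prod_{i, j} [\bnu_i - \bmu_j + m]_m}{[m]!^r \prod_{i \neq j} [\bmu_i - \bmu_j - 1]_m}.
\]
Apply $[-d - 1]_m = (-1)^m [d + m]_m$ to the $r^2$ factors with $i > j$ in the numerator and denominator together. The signs cancel, the numerator becomes $K(\mu, \nu)$, and the denominator becomes $\Delta_1(\mu) \Delta_2(\mu)$. \qed

\subsection{The case where $\mu$ is not a signature} \label{sec:nondominant}

Up to sign, $K(\nu, \lambda)$ equals $\prod_{i, j} [\blambda_i - \bnu_j + m]_m$. This is a symmetric polynomial in the $q^{2\bnu_j}$ times a power of their product, and Macdonald operators preserve such functions. Hence the result $Q_s(\nu)$ of applying $s$ operators of the form $D(u)$ to $K(\nu, \lambda)$ has no poles. We must show that $Q_m(\mu + m\one) = 0$ if $\wmu \prec \wlambda$ and $\mu_i < \mu_{i+1}$.

Put $a = \nu_i - \lambda_{i+1}$ and $b = \nu_{i+1} - \lambda_{i+1}$, and regard the other $q^{\nu_j}$ as indeterminates. We claim that for $0 \leq s \leq m$, the function $Q_s$ vanishes when
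\[
\text{(i) } \ s < b \leq m \qquad \text{or} \qquad \text{(ii) } \ s - m \leq a < b \leq m.
\]
For $s = 0$, both follow from \eqref{eq:vanish}. Keeping $q^a$ indeterminate as well, (i) follows by induction from \eqref{eq:D}. In (ii) we may then assume that $b \leq s$, so that $\bnu_i - \bnu_{i+1} = a - b + k > 0$ and every $a_I(\nu)$ is finite. Each point $\nu - \one_I$ satisfies (ii) for $s - 1$, except when $b = a + 1$, $i \notin I$, and $i + 1 \in I$. In that case $a_I(\nu) = 0$ by \eqref{eq:wall}, so the claim follows by induction. At $\nu = \mu + m\one$ we have $0 \leq a < b \leq m$, which is (ii) for $s = m$. \qed

\end{document}
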